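# Perverse coherent sheaves by counting lengths

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Deligne and Arinkin–Bezrukavnikov that a monotone and comonotone perversity defines a t-structure on the bounded coherent derived category of a Noetherian algebraic stack with a dualizing complex. In each codimension we add up the lengths of the local cohomology modules that keep a complex out of ${}^pD^{\ge1}$. Comonotonicity makes the first nonzero total finite. Monotonicity lets us lower it by taking a cone. The semi-separatedness hypothesis of the original theorem is not needed.

## 1. The theorem

Let $\mathcal X$ be a Noetherian (in particular, quasi-compact and quasi-separated) algebraic stack. Let $|\mathcal X|$ be its space of points, and put $D=D^b_{\rm coh}(\mathcal X)$. Fix a presentation $\pi:X\to\mathcal X$ by a Noetherian scheme. The reader may take $\pi$ smooth and surjective. The faithfully flat Gorenstein presentations of finite type allowed in [AB] work equally well.

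For $F\in D$ and a point $x\in X$ with local ring $(\mathcal O_x,\mathfrak m_x,k(x))$, write

$$F_x=(\pi^*F)_x,\qquad R\Gamma_xF=R\Gamma_{\mathfrak m_x}(F_x),\qquad H^i_x(F)=H^i(R\Gamma_xF).$$

The first two are denoted $\mathbf i_x^*\pi^*F$ and $\mathbf i_x^!\pi^*F$ in [AB].

Let $\omega\in D$ be a dualizing complex, meaning that $\pi^*\omega$ is dualizing on $X$. Then $R\Gamma_x\omega$ is concentrated in a single degree $d_X(x)$. The *codimension function* of $\mathcal X$ is

$$d(\xi)=\min\{d_X(x):\pi(x)=\xi\},\qquad \xi\in|\mathcal X|.$$

This agrees with the definition in [AB], where $d(\xi)$ is $d_X(x)$ minus the codimension of $x$ in the fibre over $\xi$. Indeed, that codimension is nonnegative and vanishes at generic points of the fibre.

A *perversity* is a function $p:|\mathcal X|\to\mathbb Z$. It is *monotone* if $p(\eta)\le p(\xi)$ whenever $\eta$ is a generization of $\xi$, that is, $\xi\in\overline{\{\eta\}}$. It is *comonotone* if $\bar p=d-p$ is monotone. Put

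$$
\begin{aligned}
{}^pD^{\le n}&=\{F\in D:\ H^i(F_x)=0\ \text{ for all }x\in X\text{ and }i>p(\pi x)+n\},\\
{}^pD^{\ge n}&=\{F\in D:\ H^i_x(F)=0\ \text{ for all }x\in X\text{ and }i<p(\pi x)+n\}.
\end{aligned}
$$

**Theorem.** *If $p$ is monotone and comonotone, then $({}^pD^{\le0},{}^pD^{\ge0})$ is a t-structure on $D$.*

For semi-separated $\mathcal X$, this is [AB, Theorem 3.10].

## 2. Earlier proofs, and what is new

The theorem goes back to unpublished work of Deligne. Bezrukavnikov [Be] wrote up a version for schemes, and Arinkin and Bezrukavnikov [AB] extended it to stacks. Related results are due to Gabber [Ga] and Kashiwara [Ka]. There are two main lines of proof.

*Induction on closed substacks* [Be, AB]. One truncates a complex from one side at a generic point, and then uses Grothendieck duality to truncate it from the other side. The remainder is shown to come from a smaller closed substack, where the theorem holds by Noetherian induction. Orthogonality takes a separate Noetherian induction.

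*Restriction from quasi-coherent complexes.* One first constructs a t-structure on a quasi-coherent derived category. One then shows that its truncations preserve coherence, which is a finiteness theorem for local cohomology with support in specialization-closed sets. This is the route of Kashiwara [Ka] for regular schemes, and of Alonso Tarrío, Jeremías López and Saorín [AJS] for rings with a dualizing complex. Takahashi [Ta] extended it to CM-excellent rings by proving Faltings' annihilator theorem for complexes. See [CLMP] for schemes and Lank [La] for algebraic spaces. These papers also prove converses, which we do not address.

There are also constructions in more special settings by tilting [Vi] and by lattice operations on t-structures [Bo]. Among the proofs described here, only that of [AB] treats general Artin stacks. The scheme case cannot simply be applied to $X$, since $p\circ\pi$ need not be comonotone (Example 3).

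**What is new.** We construct the truncation by repeating one operation on coherent complexes, and we prove termination by counting lengths. The dualizing complex is used only to count, and never to construct an object. The proof uses no quasi-coherent t-structure, no finiteness or annihilator theorem, and no derived category of a substack. It compares with [AB] as follows.

| Task | In [AB] | Here |
|---|---|---|
| Orthogonality | Comparison of two kinds of restriction functor, a colimit formula over thickenings, Noetherian induction, and descent of morphisms (2.21–2.23, 3.5, 3.8) | One computation at an associated point (Lemma 1) |
| Constructing the truncation | Two truncations, one transported through duality (3.10) | One cone, iterated (Lemma 3) |
| Termination | A second Noetherian induction. It requires descending complexes to closed substacks, through the equivalence $D^+(\mathrm{QCoh})\simeq D^+_{\rm qcoh}$ and coherent approximation (2.7–2.10, 2.13) | A coherent sheaf has finite length at the finitely many generic points of its support (Lemma 2) |

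The equivalence in the last row is where [AB] uses semi-separatedness, so that hypothesis disappears.

**Borrowed ideas.** The morphism used in Lemma 3 occurs in [AB], for an irreducible component of the ambient stack. Kashiwara [Ka, §3] builds quasi-coherent truncations by successive cones, removing entire local cohomology sheaves. Detecting finite length of local cohomology by local duality goes back to Grothendieck [SGA2]. Lemma 1 is a standard type of argument from the theory of depth for complexes; compare [FI].

## 3. Standard facts

We use the following four textbook facts, and no lemma of [AB].

**(F1) Points** [LM, Chapter 5]. The space $|\mathcal X|$ is Noetherian and sober, and every closed subset underlies a reduced closed substack. The map $X\to|\mathcal X|$ is continuous and surjective, and generizations lift along it. A coherent sheaf $M$ has closed support, and $M_x\ne0$ if and only if $\pi(x)\in\operatorname{Supp}M$.

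**(F2) Sheaf Hom** ([RD, II.3.3 and II.5.8], applied on charts). For $F,G\in D$, the complex $R\mathcal Hom(F,G)$ is bounded below and has coherent cohomology. Its stalk at $x$ is $R\mathrm{Hom}_{\mathcal O_x}(F_x,G_x)$. As on any ringed site, its zeroth hypercohomology is $\operatorname{Hom}(F,G)$.

**(F3) Local cohomology** [St, chapter *Dualizing Complexes*, sections on local cohomology]. Call a complex of $\mathcal O_x$-modules *torsion* if each element of its cohomology is killed by a power of $\mathfrak m_x$. The functor $R\Gamma_{\mathfrak m_x}$ is right adjoint to the inclusion of the torsion complexes in $D(\mathcal O_x)$. Thus $R\Gamma_xF$ is torsion, it equals $F_x$ if $F_x$ is torsion, and

$$R\mathrm{Hom}(C,R\Gamma_xF)\xrightarrow{\ \sim\ }R\mathrm{Hom}(C,F_x)\qquad\text{for every torsion complex }C.$$

**(F4) Local duality** [RD, V.2, V.6, V.7]. The function $d_X$ is bounded, and $d_X(y)<d_X(x)$ if $y$ is a proper generization of $x$. For $F\in D$, the complex $\mathbb DF=R\mathcal Hom(F,\omega)$ lies in $D$, and

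$$H^i_x(F)\quad\text{is the Matlis dual of}\quad\mathcal H^{\,d_X(x)-i}(\mathbb DF)_x .$$

In particular these two modules have the same length, finite or infinite.

## 4. Proof of the theorem

The inclusions ${}^pD^{\le0}\subset{}^pD^{\le1}$ and ${}^pD^{\ge1}\subset{}^pD^{\ge0}$ are clear. It is also clear that ${}^pD^{\le0}$ is closed under extensions. We must prove orthogonality and construct the truncation triangles.

### Orthogonality

**Lemma 1.** *If $A\in{}^pD^{\le0}$ and $B\in{}^pD^{\ge1}$, then $\operatorname{Hom}(A,B)=0$.*

*Proof.* By (F2), it suffices to show that $K=R\mathcal Hom(A,B)$ has no cohomology in degrees $\le0$. Suppose $K\ne0$. Let $n$ be least with $\mathcal H^n(K)\neq0$, and let $x\in X$ be an associated point of $\pi^*\mathcal H^n(K)$. The complex $C=k(x)\otimes^L_{\mathcal O_x}A_x[-n]$ is torsion, so tensor–Hom adjunction and (F3) give

$$0\ne\operatorname{Hom}(k(x)[-n],K_x)=\operatorname{Hom}(C,B_x)=\operatorname{Hom}(C,R\Gamma_xB).$$

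Now $C$ lies in degrees $\le p(\pi x)+n$, and $R\Gamma_xB$ lies in degrees $\ge p(\pi x)+1$. Hence $n\ge1$. ∎

### One local ring for each point of the stack

This step can be skipped when $\mathcal X=X$ is a scheme.

For each $\xi\in|\mathcal X|$, choose $\tilde\xi\in X$ over $\xi$ with $d_X(\tilde\xi)=d(\xi)$. From now on a subscript $\xi$ stands for $\tilde\xi$, as in $F_\xi$ and $H^i_\xi(F)$. We make three observations.

**(a)** *If $\eta$ is a proper generization of $\xi$, then $d(\eta)<d(\xi)$.* Lift $\eta$ to a generization $y$ of $\tilde\xi$. Then $d(\eta)\le d_X(y)<d_X(\tilde\xi)=d(\xi)$.

**(b)** *If $M$ is coherent and $\xi$ is a generic point of $\operatorname{Supp}M$, then $M_\xi$ has finite length.* A proper generization $y$ of $\tilde\xi$ has $d_X(y)<d(\xi)$. So $\pi(y)$ is a proper generization of $\xi$, and $M_y=0$.

**(c)** *If $H^i_\xi(F)=0$ for all $\xi$ and all $i\le p(\xi)$, then $F\in{}^pD^{\ge1}$.* Suppose $H^i_x(F)\ne0$, and put $\xi=\pi(x)$ and $j=d_X(x)-i$. By (F4) and (F1), $\xi\in\operatorname{Supp}\mathcal H^j(\mathbb DF)$, and so $H_\xi^{d(\xi)-j}(F)\ne0$. Therefore $i\ge d(\xi)-j>p(\xi)$.

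### The defects

For $F\in D$ and $c\in\mathbb Z$, define the *defect of $F$ in codimension $c$* by

$$\delta_c(F)=\sum_{d(\xi)=c}\ \ \sum_{i\le p(\xi)}\operatorname{length}H^i_\xi(F)\ \in\ \mathbb N\cup\{\infty\}.$$

It vanishes unless $c$ is one of the finitely many values of $d$. By (c), if all defects vanish then $F\in{}^pD^{\ge1}$.

The next lemma is the only place where comonotonicity is used.

**Lemma 2.** *If $\delta_e(F)=0$ for all $e<c$, then $\delta_c(F)$ is finite.*

*Proof.* Put $M^j=\mathcal H^j(\mathbb DF)$. By (F4), for every $e$,

$$\delta_e(F)=\sum_{d(\xi)=e}\ \ \sum_{j\ge\bar p(\xi)}\operatorname{length}M^j_\xi .$$

Let $(\xi,j)$ index a nonzero term of $\delta_c(F)$. Suppose that $\xi$ has a proper generization $\eta$ in $\operatorname{Supp}M^j$. Then $j\ge\bar p(\xi)\ge\bar p(\eta)$, so $(\eta,j)$ indexes a nonzero term of $\delta_{d(\eta)}(F)$. This is impossible, since $d(\eta)<c$ by (a).

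Thus $\xi$ is a generic point of $\operatorname{Supp}M^j$, and the term is finite by (b). There are only finitely many such terms, because only finitely many $M^j$ are nonzero and each support has finitely many generic points. ∎

The next lemma is the only place where monotonicity is used.

**Lemma 3.** *If $0<\delta_c(F)<\infty$, there is a distinguished triangle $T\to F\to F'\to T[1]$ in $D$ with $T\in{}^pD^{\le0}$ such that*

$$\delta_c(F')<\delta_c(F)\qquad\text{and}\qquad\delta_e(F')=\delta_e(F)\ \text{ for }e<c.$$

*Proof.* Choose a point $\xi$ that contributes to $\delta_c(F)$. Let $a$ be least such that $H:=H^a_\xi(F)$ is nonzero, so that $a\le p(\xi)$. Let $I\subset\mathcal O_{\mathcal X}$ be the ideal of the reduced closed substack $\overline{\{\xi\}}$. Using the ordinary truncation functor, form

$$T=\tau_{\le a}R\mathcal Hom(\mathcal O_{\mathcal X}/I,F)\longrightarrow R\mathcal Hom(\mathcal O_{\mathcal X},F)=F,$$

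and let $F'$ be the cone.

By (F2), $T$ lies in $D$ and is supported on $\overline{\{\xi\}}$. On this set $p\ge p(\xi)\ge a$, by monotonicity. Hence $T\in{}^pD^{\le0}$.

If $\eta\ne\xi$ and $d(\eta)\le c$, then $\eta\notin\overline{\{\xi\}}$ by (a), so $F'_\eta\cong F_\eta$. It remains to show that the contribution of $\xi$ decreases.

By (b), the module $Q=\mathcal O_\xi/I_\xi$ has finite length. Since $R\Gamma_\xi F$ lies in degrees $\ge a$, facts (F2) and (F3) give

$$T_\xi=\tau_{\le a}R\mathrm{Hom}(Q,R\Gamma_\xi F)=N[-a],\qquad N=\operatorname{Hom}(Q,H)=\{h\in H:I_\xi h=0\}.$$

We have $N\neq0$, because $N$ contains the socle of the nonzero torsion module $H$.

As $T_\xi$ is torsion, $R\Gamma_\xi T=T_\xi$. Under the displayed identification, the map $R\Gamma_\xi T\to R\Gamma_\xi F$ is induced by $\mathcal O_\xi\to Q$. In degree $a$ it is therefore the inclusion $N\subset H$. The long exact sequence of local cohomology gives

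$$H^a_\xi(F')\cong H/N,\qquad H^i_\xi(F')\cong H^i_\xi(F)\quad(i\ne a).$$

Hence $\delta_c(F')=\delta_c(F)-\operatorname{length}N<\delta_c(F)$. ∎

### The truncation triangle

Let $F=F_0\in D$. As long as $F_n$ has a nonzero defect, its first nonzero defect is finite by Lemma 2. Apply Lemma 3 to that defect to obtain a distinguished triangle

$$T_n\to F_n\to F_{n+1}\to T_n[1],\qquad T_n\in{}^pD^{\le0}.$$

After finitely many steps that defect is zero, and all earlier defects are still zero. Since $d$ takes only finitely many values, we reach some $F_m$ all of whose defects vanish. Thus $F_m\in{}^pD^{\ge1}$.

Put $A_n=\operatorname{Cone}(F\to F_n)[-1]$. Then $A_0=0$, and the octahedral axiom gives distinguished triangles $A_n\to A_{n+1}\to T_n\to A_n[1]$. So every $A_n$ lies in ${}^pD^{\le0}$, and

$$A_m\to F\to F_m\to A_m[1]$$

is the required triangle. Together with Lemma 1, this proves the theorem. ∎

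## 5. Examples

In these examples we work over a field and take $\omega=\mathcal O$.

**Example 1: the procedure at work.** Let $X$ be a smooth surface, so that $d$ is the usual codimension, and let $p=d-1$. If $J$ is the ideal of a finite subscheme, its only nonzero defect is $\delta_2(J)=\operatorname{length}(\mathcal O/J)$. A step at a point $x$ replaces $J$ by $(J:\mathfrak m_x)$. The procedure stops at the reflexive hull $\mathcal O$.

**Example 2: failure without comonotonicity.** On a smooth curve, let $p=-1$ at the generic point and $p=1$ at closed points. This perversity is monotone but not comonotone. Here $\delta_0(\mathcal O)=0$ and $\delta_1(\mathcal O)=\infty$, so Lemma 2 fails. Repeating the cone construction at $x$ gives the infinite chain $\mathcal O\subset\mathcal O(x)\subset\mathcal O(2x)\subset\cdots$.

**Example 3: why we count on the stack.** Let $\mathcal X=[\mathbb A^2/GL_2]$ and $X=\mathbb A^2$. Take $p=d$, which is $0$ on the open orbit and $2$ at the origin. This perversity is monotone and comonotone. However, $d_X-p\circ\pi$ is $1$ at the generic point of a line through the origin and $0$ at the origin. So $p\circ\pi$ is not comonotone on $X$. This is why the defects are summed over $|\mathcal X|$ and not over $X$.
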